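\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{ques}[defn]{Question}

\begin{document}
\title{Rationality of Character Varieties of Simple Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an almost simple complex group. The components of the
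$G$-character variety of a punctured surface of genus at least two are
shown to be rational whenever the Levi subgroups attached to the local
monodromies are coprime, in a sense defined by the root system. No local
monodromy is required to be regular. For semisimple local monodromies
the Goldman form is log-canonical in the resulting coordinates. Explicit
criteria follow for the symplectic and orthogonal groups and for the
groups of types $E$ and $F$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Sigma$ be a closed oriented surface of genus $g\geq2$ with
$k\geq1$ marked points, $G$ a connected almost simple complex group, and
$\M$ the character variety of $G$-local systems on the punctured surface
whose local monodromies lie in given conjugacy classes
$\cC_1,\dots,\cC_k$.

\begin{ques}\label{ques}
Are the components of $\M$ rational? Do they have rational coordinates
in which the Goldman form is log-canonical, i.e.\ of the form
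$\sum a_{ij}\,d\log x_i\wedge d\log x_j$ with $a_{ij}$ constant?
\end{ques}

The standard constructions of such coordinates start from a Borel
subgroup containing a local monodromy. The cluster charts of Fock and
Goncharov \cite{fg} and of Goncharov and Shen \cite{gs} use one at every
puncture. For $\GL(n)$ with generic eigenvalues a single regular
semisimple class is enough: Su \cite{su}, strengthening the cell
decomposition of Mellit \cite{mellit}, proved that $\M$ then contains a
dense torus. Certain non-regular punctures in type $A$ have been studied
with spectral networks \cite{glpy,hk}. In another direction, the
$\GL(n)$ representation varieties of closed surfaces are rational
\cite{rbc}, by an argument with matrix equations that is special to that
group.

Here we treat an arbitrary $G$ and allow all the classes to be
non-regular. A semisimple class whose centralizer is a Levi subgroup
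provides only a parabolic subgroup at its puncture, and so does an even
unipotent class. Our main result, Theorem \ref{thm:main}, says that the
components of $\M$ are rational if these parabolic subgroups are
\emph{coprime} (Definition \ref{defn:coprime}). For semisimple classes
it answers the second half of Question \ref{ques} as well. The isogeny
type of $G$ is arbitrary, and the eigenvalues need not be generic.

For example, take $G=\operatorname{Sp}(2n)$ and a single semisimple
class, with distinct eigenvalues $x_j^{\pm1}\neq\pm1$ of multiplicities
$n_j$. Then $\M$ is rational whenever the $n_j$ have no common factor
(Corollary \ref{cor:classical}). For a group of type $E$ it suffices
that the Levi subgroup at one puncture lie in a Levi subgroup of type
$A_4$ (Corollary \ref{cor:exc}). To our knowledge these cases were open.
We do not claim that coprimality is necessary.

The proof refines the parabolic subgroups at the punctures against one
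another along disjoint arcs, until they all have the same Levi subgroup
$L$ (Proposition \ref{prop:exist}). Each refinement imposes equations on
a local monodromy, and these are solved by regluing the local system
along the arc that produced the refinement (Proposition
\ref{prop:reglue}). The main difficulty is to show that a general local
system does not get stuck before $L$ is a torus. For this we compare its
stratum with a stratum for a possibly disconnected subgroup of maximal
rank (Theorem \ref{thm:dense}).

The paper is arranged as follows. Definitions are collected in \S2, and
\S3 contains two facts about products of commutators. The refinement is
carried out in \S4 and the resulting strata are studied in \S5. The main
theorem and its corollaries are in \S6.

Several ingredients come from earlier work. Adding punctures with
trivial monodromy, and relaxing a local monodromy to a unipotent coset,
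are devices of Mellit \cite{mellit}. Iterated projections of parabolic
subgroups were used by B\'edard and Lusztig (see \cite{lusztig}), and
Lemma \ref{lem:triangle} is a parabolic form of the basic step in
Deodhar's decomposition \cite{deodhar}. The final chart is an
abelianization in the spirit of \cite{gmn,im}.

\section{Notation}

The unipotent radical of a parabolic subgroup $P\subset G$ is written
$U_P$. Any two parabolic subgroups $P,Q$ contain a common maximal torus,
and
$$P*Q=(P\cap Q)\,U_P$$
is a parabolic subgroup contained in $P$ \cite[\S4]{bt}. The roots of
$U_{P*Q}$ are those of $U_P$, together with the roots of the Levi
subgroup of $P$ which occur in $U_Q$.

We call $P$ and $Q$ \emph{matched} if $P*Q=P$ and $Q*P=Q$. Equivalently,
they have a common Levi subgroup $L$, and then
$P\cap Q=L\ltimes(U_P\cap U_Q)$. The parabolic subgroups with Levi
subgroup $L$ correspond to the chambers cut out by the roots in the real
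cocharacter space of the center of $L$. The \emph{length} $\ell(P,Q)$ of
a matched pair is the number of walls between the two chambers.

The walls correspond to the Levi subgroups $M$ which are minimal among
those strictly containing $L$. Such an $M$ has two parabolic subgroups
with Levi subgroup $L$, and we call $M$ \emph{symmetric} if they are
conjugate in $M$. The Dynkin diagram of $M$ has one more node than that
of $L$, and $M$ is symmetric exactly when its opposition involution
fixes that node.

\begin{defn}\label{defn:coprime}
Let $G(L)$ be the subgroup generated by $L$ and all symmetric $M$. The
Levi subgroup $L$ is balanced if $G(L)=G$. Parabolic subgroups
$P_1,\dots,P_k$ are coprime if every balanced Levi subgroup which is
conjugate into a Levi subgroup of each $P_i$ is a maximal torus.
\end{defn}

A Levi subgroup of $\SL(n)$ is balanced when its blocks have equal size,
which explains the second term.

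Fix parabolic subgroups $P_1,\dots,P_k$ with Levi subgroups $L_i$, and
elements $\xi_i$ in the center of $L_i$. The coset $\xi_iU_{P_i}$ is
stable under conjugation by $P_i$, so we can form
$$\widetilde\cC_i=G\times^{P_i}\xi_iU_{P_i}\longrightarrow G .$$
Its points are pairs $(c,P)$, where $P$ is conjugate to $P_i$ and $c$
lies in the corresponding conjugate of $\xi_iU_{P_i}$. A conjugacy class
$\cC_i$ is \emph{polarized} by $(P_i,\xi_i)$ if its preimage in
$\widetilde\cC_i$ is dense and maps bijectively onto it. This holds for
the class of $\xi_i$ if the centralizer of $\xi_i$ is $L_i$. It also
holds for an even unipotent class, with $\xi_i=1$ and $P_i$ the
Jacobson--Morozov parabolic subgroup.

Put $d=(2g-2)\dim G+2\sum_i\dim U_{P_i}$ and
$$\R=\Big\{(A_j,B_j,(c_i,P_i'))\in G^{2g}\times\prod_i\widetilde\cC_i
\;\Big|\;\prod_j[A_j,B_j]\prod_ic_i=1\Big\}.$$
The $G$-orbits in $\R$ are the isomorphism classes of \emph{framed local
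systems}. Such an object is a $G$-local system $E$ on the complement of
the marked points $p_i$, together with a flat family of parabolic
subgroups of the automorphism groups of the fibers near each $p_i$, such
that the local monodromy lies in the prescribed coset.

A representation is \emph{good} if its image lies in no proper parabolic
subgroup and its centralizer is the center $Z(G)$. This is an open
condition. When the $\cC_i$ are polarized, we take $\M$ to be the
variety of conjugacy classes of good representations with $c_i\in\cC_i$.
Proposition \ref{prop:irr} shows that no component is lost by this
restriction. The variety $\M$ is smooth, and the good representations
form a principal $G/Z(G)$-bundle over it (cf.\ \cite{jm}). Its tangent
space at $E$ is $H^1(\Sigma,j_*\ad E)$, where $j$ is the inclusion of
the punctured surface. The Goldman form is the cup product paired with
the Killing form \cite{ghjw}.

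\section{Families of representations}

Both results of this section use the assumption $g\geq2$. The first is
well known for connected groups (cf.\ \cite{li}), but we need it for
disconnected ones.

\begin{lem}\label{lem:fiber}
Let $H\subset G$ be a closed subgroup whose identity component $H^\circ$
is reductive of maximal rank, and let $z=\dim Z(H^\circ)$. For every
$c\in H$, the solutions of $[A_1,B_1][A_2,B_2]=c$ in $H^4$ form a
variety of dimension at most $3\dim H+z$.
\end{lem}

\begin{proof}
For $x=(x_1,x_2)\in H^2$ let $\fz(x)\subset\fh$ be the subspace fixed by
$x_1$ and $x_2$. We first show that
\begin{equation}\label{eq:pairs}
\dim\{x\in H^2\mid\dim\fz(x)\geq a\}\leq2\dim H+z-a.
\end{equation}
Decompose $\fh$ into its finitely many Jordan classes. Suppose that the
orbits in one class have dimension $o$ and that the semisimple parts
have centralizer $L'\subset H^\circ$. This class has dimension
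$o+\dim Z(L')$, which is at most $2o+z$ because
$\dim Z(L')-z\leq\dim H^\circ/L'\leq o$. The pairs $x$ fixing a given
element of the class form a variety of dimension $2(\dim H-o)$. Hence
$\{(x,y)\mid y\in\fz(x)\}$ has dimension at most $2\dim H+z$, which
gives (\ref{eq:pairs}).

Substitute $x_i=A_i$, $h_1=A_2^{-1}B_1$, $h_2=B_2$ and
$y_i=h_ix_i^{-1}h_i^{-1}$. The equation becomes $x_1x_2y_1y_2=c$, and
either $(x,h)$ or $(y,h)$ may be used as coordinates on $H^4$. For fixed
$x$, the differential of $h\mapsto y_1y_2$ has image
$$(1-\Ad y_1)\fh+\Ad y_1\,(1-\Ad y_2)\fh .$$
The Killing form of $G$ is nondegenerate on $\fh$, and the orthogonal
complement of this image is $\fz(y)$. The same holds with $x$ and $y$
interchanged.

Let $a$ and $a'$ be the general values of $\dim\fz(x)$ and $\dim\fz(y)$
on a component of the solution set. By symmetry we may assume
$a\geq a'$. The projection of the component to $x$ has image of
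dimension at most $2\dim H+z-a$, and general fiber of dimension at most
$\dim H+a'$.
\end{proof}

\begin{prop}\label{prop:irr}
The variety $\R$ has pure dimension $d+\dim G$, and it is irreducible if
$G$ is simply connected. Every component maps onto
$\prod\widetilde\cC_i$ and contains good representations.
\end{prop}

\begin{proof}
Suppose first that $G$ is simply connected, and consider its split form
over $\mathbb F_q$. By a theorem of Liebeck and Shalev
\cite[Theorem 1.1]{ls}, the sum $\sum_\chi\chi(1)^{-t}$ over the
irreducible characters of $G(\mathbb F_q)$ tends to $1$ as $q\to\infty$,
for any $t>2/h$, where $h$ is the Coxeter number. By Frobenius' formula,
the number of solutions of $\prod[A_j,B_j]=c$ in $G(\mathbb F_q)$ is
therefore
$$|G(\mathbb F_q)|^{2g-1}\sum_\chi\frac{\chi(c)}{\chi(1)^{2g-1}}
=q^{(2g-1)\dim G}(1+o(1)).$$
Every component of a fiber of the map $G^{2g}\to G$ has dimension at
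least $(2g-1)\dim G$. The Lang--Weil estimate now shows that all fibers
over $\overline{\mathbb F}_p$ are irreducible of that dimension. By
constructibility the same is true over $\C$. Thus the map is flat with
irreducible fibers, and so is its base change
$\R\to\prod\widetilde\cC_i$. To find a good representation, let
$A_1,B_1$ generate a Zariski dense subgroup and solve for $A_2,B_2$,
using that every element of $G$ is a commutator \cite{ree}.

In general, $\R$ is the union of the images, under finite maps, of the
corresponding varieties for the simply connected cover of $G$ and the
various lifts of the $\xi_i$.
\end{proof}

\section{Refining the framing}

We begin with the triples of parabolic subgroups that will sit at the
corners of a triangle.

\begin{lem}\label{lem:triangle}
Let $R,P,Q$ be pairwise matched, with $\ell(P,Q)\leq1$, and let
$\widehat P$ be generated by $P$ and $Q$. After interchanging $P$ and
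$Q$ if necessary, one of the following holds for any common Levi
subgroup $L$ of $R$ and $P$.
\begin{enumerate}
\item[(i)] $Q=\widehat P*R$. In this case $L$ is a Levi subgroup of $Q$.
\item[(ii)] The Levi subgroup $M\supset L$ of $\widehat P$ is symmetric,
and $R\cap M$, $P\cap M$, $Q\cap M$ are pairwise opposite in $M$.
\end{enumerate}
In both cases $U_R\cap U_P\subset U_Q$.
\end{lem}

\begin{proof}
If $P=Q$ we are in case (i). Otherwise $P$ and $Q$ are opposite maximal
parabolic subgroups modulo $U_{\widehat P}$. Put $R'=\widehat P*R$.
Among the chambers for a common Levi subgroup of $R$ and $P$, two
contain the face $\widehat P$, and $R'$ is the one on the side of $R$.
So $R'$ is equal to $P$ or opposite to it modulo $U_{\widehat P}$. The
same applies to $Q$.

If $R'$ is one of $P$ and $Q$, we may assume it is $Q$, and then the
chamber of $Q$ lies between those of $P$ and $R$. If not, the three
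subgroups in (ii) are pairwise opposite. Both $R\cap M$ and $P\cap M$
are opposite to $Q\cap M$, so they are conjugate and $M$ is symmetric.
No root of $M$ occurs in $U_R\cap U_P$, so this group lies in
$U_{\widehat P}\subset U_Q$.
\end{proof}

We call the triple \emph{flat} in case (i), where we set $M=L$, and
\emph{branched} in case (ii). The three lengths determine the case: a
triple with $P\neq Q$ is branched exactly when $\ell(R,P)=\ell(R,Q)$. In
a branched triple, $(R,Q)$ is conjugate to $(R,P)$ under $U_R\cap M$,
and $(P,Q)$ is conjugate to $(P,R')$ under $U_P\cap M$.

\begin{defn}\label{defn:pattern}
A pattern consists of
\begin{enumerate}
\item[(i)] a decomposition of $\Sigma$ into embedded triangles, with the
$p_i$ among the vertices;
\item[(ii)] for each vertex $v$, a conjugacy class of chains of
parabolic subgroups $P_v^0\supset P_v^1\supset\dots\supset P_v^m=P_v$,
where $P^0_{p_i}$ is conjugate to $P_i$ and $P_v^0=G$ at the other
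vertices;
\item[(iii)] for each edge $vv'$, a $G$-orbit of matched pairs
$(P_v,P_{v'})$.
\end{enumerate}
These are subject to two conditions.
\begin{enumerate}
\item[(a)] For each $1\leq s\leq m$ there is an edge $vv'$ such that,
for the pairs in its orbit, $P_v^s=P_v^{s-1}*Q$ with $Q$ a parabolic
subgroup of fixed type containing $P_{v'}^{s-1}$. At all vertices
$x\neq v$ we have $P_x^s=P_x^{s-1}$.
\item[(b)] The three orbits on the sides of each triangle are realized
by a flat or branched triple.
\end{enumerate}
\end{defn}

Note that $P_v$ determines the whole chain, since a parabolic subgroup
lies in at most one parabolic subgroup of any given type. The Levi
subgroups of the $P_v$ are all conjugate to one subgroup $L$, the
\emph{Levi subgroup of the pattern}. It is conjugate into every $L_i$.

A framed local system \emph{has} a given pattern if there are flat
families of parabolic subgroups $P_v$ near the vertices, which lie in
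the prescribed orbits when compared along the edges, and for which
$P^0_{p_i}$ is the framing. By (a) and induction on $s$, these families
are unique.

\begin{prop}\label{prop:exist}
Every framed local system has a pattern.
\end{prop}

\begin{proof}
Start with a triangulation having the $p_i$ among its vertices, and with
$P_v=P_v^0$. The monodromy at $v$ lies in every parabolic subgroup of
$P_v^0$. So any such subgroup, chosen in one fiber, extends to a flat
family near $v$. We may therefore perform the moves in (a) at will, and
we may add new vertices carrying the subgroup $G$.

First replace $P_v$ by $P_v*P_{v'}$ along edges until every edge is
matched. This ends because each nontrivial move lowers a dimension. The
Levi subgroups of the $P_v$ now have a common dimension $l$.

Next treat each face as follows. Suppose it has a side $vv'$ of length
$\ell\geq2$. Choose a wall of the chamber of $P_v$ separating it from
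that of $P_{v'}$, and let $\widehat P\supset P_v$ be the corresponding
parabolic subgroup. Add a vertex $x$ inside the face and join it to $v$
and $v'$. Two moves change $P_x$ from $G$ to $\widehat P$ and then to
$\widehat P*P_{v'}$. The new edges are matched, of lengths $1$ and
$\ell-1$. Set the triangle $vxv'$ aside and repeat with the rest of the
face. We end with an embedded polygon all of whose sides have length at
most one. Cut it into triangles by the diagonals from one corner.

Every triangle now has a side of length at most one. If all the
diagonals are matched, Lemma \ref{lem:triangle} shows that we have a
pattern. If not, we return to the first step, which then lowers $l$.
This can happen only finitely often.
\end{proof}

\section{Regluing and the dense stratum}

Fix a pattern with Levi subgroup $L$, and let $n_0,n_1,n_2$ be its
numbers of vertices, edges and triangles. We parametrize the framed
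local systems having this pattern by gluing trivial ones on the
triangles.

For each triangle $t$, label the corners as in Lemma \ref{lem:triangle}
and choose a \emph{model}: a pair $(R_t,P_t)$ in the prescribed orbit
with common Levi subgroup $L$. It determines the group $M=M_t$. The
third subgroup $Q_t$ ranges over a variety $\Omega_t$. This is a point
if $t$ is flat, and an open subset of a flag variety of $M_t$ if $t$ is
branched.

By the remarks after Lemma \ref{lem:triangle}, the pair on any side of
$t$ is $M_t$-conjugate to a pair with Levi subgroup $L$ which does not
depend on $Q_t$. For an edge $e$ between $t$ and $t'$, choose $w_e$ in
the normalizer of $L$ carrying this pair for $t$ to the one for $t'$.
Define
$$H=\langle\,M_t,\ w_e\,\rangle\subset G,$$
where $t$ and $e$ run over all triangles and edges. Then $H^\circ$ is
generated by conjugates of the $M_t$ under the normalizer of $L$. It
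contains $L$ and its set of roots is closed under negation, so it is
reductive. Moreover
\begin{equation}\label{eq:H}
H^\circ\subset G(L).
\end{equation}

In what follows $K$ is either $G$ or $H$. Let $X^K$ be the variety of
all $((Q_t),(\gamma_e))$, where $Q_t\in\Omega_t$ and $\gamma_e\in K$
conjugates the pair on the side $e$ of $t$ to the pair on the side $e$
of $t'$. A point of $X^K$ defines a $K$-local system on the complement
of the vertices, with a flat family $P_v$ near each vertex. Put
$$U_e^K=U_{P_v}\cap U_{P_{v'}}\cap K\quad(e=vv'),\qquad
U_t^K=U_{R_t}\cap U_{P_t}\cap K,$$
the first group being computed in $t$. The pair on $e$ has a common Levi
subgroup $L_e\subset M_t$, and the possible $\gamma_e$ form a torsor
under $L_e\ltimes U_e^K$. We call the replacement of $\gamma_e$ by
$\gamma_eu$, with $u\in U_e^K$, \emph{regluing} along $e$. The quotient
$\overline X$ of $X^K$ by all regluings is the same for $K=G$ and $K=H$.

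Let $C_v^0\subset P_v^0$ be the conjugate of $\xi_iU_{P_i}$ if $v=p_i$,
and $\{1\}$ otherwise. Let $X_s^K\subset X^K$ be the closed subset on
which the monodromy at each $v$ lies in $C_v^s=C_v^0\,U_{P_v^s}$. Thus
$$X_0^K\subset X_1^K\subset\dots\subset X_m^K,$$
and the points of $X_0^K$ give framed local systems having the pattern.
Regluing preserves $X_m^K$, so $X_m^K$ is the preimage of a closed
subset $Y\subset\overline X$ which does not depend on $K$. Put
$$\kappa^K=\sum_v\big(\dim(U_{P_v}\cap K)-\dim(U_{P_v^0}\cap K)\big).$$

\begin{prop}\label{prop:reglue}
Let $F_s$ be the fiber of $X_s^K$ over a point of $Y$. Then
$$F_0\times\A^{\kappa^K}\cong F_m\cong\prod_eU_e^K .$$
In particular $F_0$ is nonempty and irreducible. The first isomorphism
can be chosen algebraically over the part of $Y$ where the $Q_t$ take
fixed values.
\end{prop}

\begin{proof}
Let step $s$ be $P_v^s=P_v^{s-1}*Q$ along $e=vv'$. Choose a maximal
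torus of $L_e$. Let $N$ be generated by the root subgroups of $K$ which
lie in $U_Q$ and in the Levi subgroup of $P_v^{s-1}$ containing this
torus. Then
$$U_{P_v^s}\cap K=N\ltimes(U_{P_v^{s-1}}\cap K),\qquad
N\subset U_Q\subset U_{P_{v'}^{s-1}} .$$
In particular $N\subset U_e^K$.

A small loop around $v$ or $v'$ crosses $e$ exactly once. So regluing by
$u\in N$ multiplies the monodromies at $v$ and $v'$ by $u^{\pm1}$, and
does not affect the conditions at the other vertices. The second formula
shows that the condition at $v'$ is unaffected too. The first shows that
a monodromy in $C_v^s\cap K$ is brought into $C_v^{s-1}$ by a unique
$u\in N$, which depends algebraically on it. Hence regluing is an
isomorphism $F_{s-1}\times N\to F_s$. The choice of $N$ depends only on
the $Q_t$. Now compose these isomorphisms.
\end{proof}

Define
\begin{align*}
b^K&=\sum_e\dim U_e^K-\sum_t\dim U_t^K-\kappa^K,\\
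d^K&=(2g-2)\dim K+2\sum_i\dim(U_{P^0_{p_i}}\cap K),
\end{align*}
so that $d^G=d$, and put $\lambda_t=\frac12\dim M_t/L$.

\begin{lem}\label{lem:count}
We have $d^K=(2g-2)\dim L+\sum_t\lambda_t+2b^K$.
\end{lem}

\begin{proof}
Let $\nu=\frac12\dim K/L$, which is the dimension of every
$U_{P_v}\cap K$. We claim that for each triangle
$$\sum_{e\subset t}\dim U_e^K-2\dim U_t^K=\nu-\lambda_t .$$
Suppose $t$ is flat, and consider a pair of opposite roots of $K$
outside $L$. If the three chambers give it the same sign, it contributes
$3-2$ to the left side. Otherwise it contributes to exactly one $U_e^K$,
and by Lemma \ref{lem:triangle} it does not contribute to $U_t^K$. If
$t$ is branched, the sides $RP$ and $RQ$ contribute $\dim U_t^K$ each,
and the side $PQ$ contributes
$\dim(U_{\widehat P}\cap K)=\nu-\lambda_t$. This proves the claim.

Summing over the triangles gives
$$2b^K=(n_2-2n_0)\nu-\sum_t\lambda_t+2\sum_i\dim(U_{P^0_{p_i}}\cap K),$$
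and $n_2-2n_0=4g-4$.
\end{proof}

The group $\cG^K=\prod_t(L\ltimes U_t^K)$ acts on $X_0^K$ by changing
the trivializations on the triangles. An isomorphism of framed local
systems preserves all the $P_v$, by their uniqueness. So the
isomorphisms of framed $K$-local systems between points of $X_0^K$ are
exactly those given by $\cG^K$.

Take the monodromy at a base point and conjugate it by an element of
$K$. This gives a morphism $X_0^K\times K\to\R$ whose nonempty fibers
are free $\cG^K$-orbits. We denote its image by $S^K$. Thus $S^G$ is the
constructible set of all points of $\R$ having the pattern. If
$Y\neq\emptyset$, Proposition \ref{prop:reglue} gives
\begin{equation}\label{eq:dimS}
\dim S^K-\dim K=\dim Y-n_2\dim L+b^K .
\end{equation}

\begin{thm}\label{thm:dense}
Suppose that $\dim S^G=\dim\R$. Then $H=G$ for every choice of models.
In particular, $L$ is balanced.
\end{thm}

\begin{proof}
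Let $z=\dim Z(H^\circ)$. In the model of a triangle at $p_i$, the group
$P^0_{p_i}$ contains a maximal torus of $H$. So it meets $H^\circ$ in a
parabolic subgroup with unipotent radical $U_{P^0_{p_i}}\cap H$. On
$S^H$, the pair $(c_i,P_i')$ therefore ranges over a set of dimension at
most $2\dim(U_{P^0_{p_i}}\cap H)$. Fix these pairs and the $A_j,B_j$
with $j>2$, and apply Lemma \ref{lem:fiber}. We obtain
$$\dim S^H-\dim H\leq d^H+z .$$
On the other hand $\dim S^G-\dim G=d^G$. By (\ref{eq:dimS}) and Lemma
\ref{lem:count},
$$d^G-d^H-z\leq b^G-b^H=\tfrac12(d^G-d^H).$$
Since $g\geq2$, it follows that
$$\dim G/H\leq\tfrac12(d^G-d^H)\leq z .$$
The roots of $G$ outside $H$ come in opposite pairs. They span the dual
of the Lie algebra of $Z(H^\circ)$, because $G$ has finite center. Thus
$\dim G/H\geq2z$. Hence $z=0$ and $H=G$. The last assertion follows from
(\ref{eq:H}).
\end{proof}

\section{Rationality of character varieties}

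Conjugacy classes of parabolic subgroups are indexed by sets of simple
reflections. So the $P_i$ determine conjugacy classes of parabolic
subgroups $P_i^\vee$ in a group with the dual root system.

\begin{thm}\label{thm:main}
Let $g\geq2$, and let $\cC_i$ be polarized by $(P_i,\xi_i)$. Suppose
that either the $P_i$ or the $P_i^\vee$ are coprime.
\begin{enumerate}
\item[(i)] Every component of $\M$ is rational.
\item[(ii)] If the $\cC_i$ are semisimple, every component of $\M$ has a
birational map to $(\C^*)^d$ under which the Goldman form is
log-canonical.
\end{enumerate}
\end{thm}

We first make the hypothesis explicit. In the next two corollaries the
classes are assumed to be polarized. If $G$ has type $B_n$, $C_n$ or
$D_n$, then up to isogeny $L_i$ is the product of groups $\GL(n_{ij})$,
$j\geq1$, and a group of the same type as $G$ and of rank $n_{i0}$. In
type $D$ we require $n_{i0}\neq1$.

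\begin{cor}\label{cor:classical}
Let $G$ have type $B$, $C$ or $D$. Suppose that $n_{i0}=0$ for some $i$,
and that the numbers $n_{ij}$, for $1\leq i\leq k$ and $j\geq0$, have no
common factor. Then the conclusions of Theorem \ref{thm:main} hold.
\end{cor}

\begin{proof}
By duality we may assume that the type is $C$ or $D$. Let $L$ be
balanced and conjugate into each $L_i$. Since some $n_{i0}$ vanishes,
$L$ is a product of general linear groups. A minimal $M\supsetneq L$
either enlarges one block to a symplectic or orthogonal group, or merges
two blocks $\GL(a)$ and $\GL(b)$ into $\GL(a+b)$. The second kind is
symmetric only if $a=b$. Decompose the standard representation of the
Lie algebra of $G$ according to the sizes of the blocks. The Lie algebra
of $G(L)$ preserves this decomposition, so all blocks have the same
size. This size divides every $n_{ij}$, and hence equals one.
\end{proof}

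\begin{cor}\label{cor:exc}
The conclusions of Theorem \ref{thm:main} hold if $G$ has type $E_6$,
$E_7$ or $E_8$ and some $L_i$ lies in a Levi subgroup of type $A_4$.
They also hold if $G$ has type $F_4$ and some $L_i$ has semisimple rank
at most one.
\end{cor}

\begin{proof}
In type $E$ we must show that a Levi subgroup $L$ inside $A_4$, other
than the torus, is not balanced. Suppose $L$ has type $A_1$, $A_2$,
$A_2A_1$ or $A_4$. A new node joined to its diagram is never fixed by
opposition. So $G(L)$ normalizes $[L,L]$ and is a proper subgroup.

Suppose $L$ has type $A_1A_1$ or $A_3$, and let $\alpha,\beta$ be its
orthogonal simple roots. In a symmetric $M$ the new node is isolated, or
it is the middle node of $A_3\supset A_1A_1$, or it is an end node of
$D_4\supset A_3$. In each case $M$ centralizes
$\alpha^\vee(-1)\beta^\vee(-1)$. This element is not central in $A_4$,
so again $G(L)\neq G$.

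In type $F_4$ we may assume by duality that $L_i$ is a torus or has a
single short positive root $\alpha$. In the second case the symmetric
$M\supset L_i$ have types $A_1\widetilde A_1$ and $B_2$. Both centralize
the noncentral element $\alpha^\vee(-1)$.
\end{proof}

\medskip\noindent
{\it Proof of Theorem \ref{thm:main}.}
Call a pattern \emph{toral} if its Levi subgroup is a maximal torus $T$.
Then the $P_v$ are Borel subgroups, and each $P_v/U_{P_v}$ is
canonically the abstract Cartan group. The orbit on an edge is an
element of the Weyl group $W$, and it identifies the Cartan groups at
the two ends. Call a toral pattern \emph{connected} if no nonzero family
$(x_v)$ of elements of the abstract Cartan algebra is compatible with
all these identifications.

\medskip\noindent
{\sc Step 1:} \emph{Connected toral patterns.}
Consider such a pattern. Let $r$ be the rank of $G$ and $\beta$ the
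number of branched triangles. We take $K=G$ and drop it from the
notation. Lemma \ref{lem:count} reads
\begin{equation}\label{eq:toral}
d=(2g-2)r+\beta+2b .
\end{equation}
For branched $t$, the variety $\Omega_t$ is $\mathbb P^1$ minus two
points, and $T$ acts transitively on it. We may therefore fix all the
$Q_t$, and replace $\cG$ by $\prod_t(T_t\ltimes U_t)$, where $T_t$ is
the stabilizer of $Q_t$ in $T$. We keep the names $X_0$, $\overline X$
and $Y$ for the resulting slices.

Now $\overline X$ is a torsor under a torus of dimension $n_1r$. The
monodromies in the groups $P_v/U_{P_v}$ define a map from $\overline X$
to a torus of dimension $n_0r$. This map is a translate of a
homomorphism $\partial$: an element of the torus on an edge contributes
its image at one end, and the inverse of its image at the other. The
annihilator of the image of $d\partial$ consists of compatible families,
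so $\partial$ is onto. Hence $Y$ is a nonempty torsor under
$\ker\partial$. Proposition \ref{prop:reglue} shows that the components
of $X_0$ are the preimages of those of $Y$. By (\ref{eq:toral}), each of
them sweeps out a subset of $\R$ of dimension
\begin{equation}\label{eq:sweep}
\dim G+(n_1-n_0)r-(n_2r-\beta)+b=\dim\R-b .
\end{equation}
The group $\prod T_t$ acts on $Y$ by translations. So the quotient
$\mathcal T$ is a torsor under a diagonalizable group, and its
components are isomorphic to tori.

\medskip\noindent
{\sc Step 2:} \emph{There is a connected toral pattern with $b=0$.}
Suppose first that the $P_i$ are coprime. There are countably many
patterns up to isotopy, and by Proposition \ref{prop:exist} their
constructible sets $S$ cover $\R$. So some pattern has $\dim S=\dim\R$.
By Theorem \ref{thm:dense} its Levi subgroup is balanced, and by
coprimality it is a torus.

Let $(x_v)$ be a compatible family. In each model, let $y_t\in\ft$ be
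the element whose image at the corner $P_t$ is the given one. If $t$ is
flat, $y_t$ has the given image at all three corners. If $t$ is
branched, the identifications around $t$ compose to the reflection of
$M_t$. So $M_t$ centralizes $y_t$, and the same conclusion holds. It
follows that $w_e$ carries $y_t$ to $y_{t'}$. After conjugating the
models by elements of the normalizer of $T$, we may assume that all
$y_t$ equal one element $y$. Then $H$ centralizes $y$. Since $H=G$ we
get $y=0$. Thus the pattern is connected, and (\ref{eq:sweep}) gives
$b=0$.

Suppose instead that the $P_i^\vee$ are coprime. The argument just given
did not involve the classes $\cC_i$, so it applies to the dual group
with all $\xi_i=1$. But a toral pattern is described entirely by the
Coxeter system of $W$. Condition (a) of Definition \ref{defn:pattern},
and the flat case of (b), are statements about projections in the
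Coxeter complex. The branched case of (b) says that the sides $RP$, $RQ$
and $PQ$ carry elements $w$, $w$ and $\sigma$, where $\sigma$ is a
simple reflection and $w\sigma$ is shorter than $w$. Connectedness
depends only on the reflection representation of $W$, and
(\ref{eq:toral}) shows that $b$ is the same for both groups. So the
pattern found for the dual group serves for $G$.

\medskip\noindent
{\sc Step 3:} \emph{Proof of} (i).
Fix a pattern as in Step 2. If $G$ is simply connected, $S$ is dense in
$\R$ by (\ref{eq:sweep}) and Proposition \ref{prop:irr}. Applying this
to the simply connected cover, with all lifts of the $\xi_i$, we see
that $S$ is dense for any $G$.

Let $X^\circ\subset X_0$ be the open subset on which the local system is
good and has local monodromies in the $\cC_i$. It is dense, by
(\ref{eq:sweep}) and Proposition \ref{prop:irr}. We obtain two morphisms
with dense images,
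$$\M\longleftarrow X^\circ\longrightarrow\mathcal T .$$
Since the classes are polarized, a local system in $\M$ has a unique
framing. So the fibers of the left map are the $\cG$-orbits.

The same is true of the right map. Indeed, two points with the same
image can be moved by $\prod T_t$ into one fiber $F_0$ of $X_0\to Y$.
The group $\prod U_t$ preserves $F_0$, because $U_t\subset U_e$ for each
side $e$ of $t$. It acts freely on $X^\circ$, because a good local
system has no nontrivial unipotent automorphism. Since $b=0$, its
dimension is that of the irreducible variety $F_0$. So the orbits of
both points are open in $F_0$, and they coincide.

The image of $X^\circ$ in $\M\times\mathcal T$ is therefore a
constructible set which projects injectively, with dense image, to each
factor. In characteristic zero it defines a birational map from $\M$ to
$\mathcal T$.

\medskip\noindent
{\sc Step 4:} \emph{Proof of} (ii).
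Let $E$ be the local system at a point of $X^\circ$, and let
$\Sigma^*\subset\Sigma$ be the complement of the vertices. Let $D_v$ be
the closed cell dual to $v$. The Lie algebra $\fb_v$ of $P_v$ extends to
a flat family over $D_v\setminus\{v\}$. Let $\mathcal B\subset j_*\ad E$
be the subsheaf of sections which lie in $\fb_v$ along $D_v$ for every
$v$. Let $\mathcal H$ be the sheaf of families of locally constant
functions on the $D_v$, with values in the abstract Cartan algebra,
which are compatible along the dual edges. The sheaf $\mathcal H$
depends only on the pattern. There is a projection
$\mathcal B\to\mathcal H$, and the Killing pairing on $\mathcal B$
factors through it.

A tangent vector to $X^\circ$ gives a \v Cech cocycle
$\gamma_e^{-1}\dot\gamma_e\in\fb_v\cap\fb_{v'}$, and hence a class in
$H^1(\Sigma^*,\mathcal B)$. Its restriction to the punctured disc at $v$
is the class, in $\fb_v/(1-\Ad c_v)\fb_v$, of the variation of the
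monodromy $c_v$. This variation lies in the Lie algebra of $U_{P_v^0}$.
That algebra is zero at an unmarked vertex. At $p_i$ the operator
$1-\Ad c_v$ is invertible on it, because $\cC_i$ is the class of $\xi_i$
and has dimension $2\dim U_{P_i}$. So all the restrictions vanish, and
the class comes from $H^1(\Sigma,\mathcal B)$.

The image of this class in $H^1(\Sigma,j_*\ad E)$ is the corresponding
tangent vector to $\M$. Its image in
$H^1(\Sigma,\mathcal H)\subset H^1(\Sigma^*,\mathcal H)$ is a fixed
linear function of the corresponding tangent vector to $Y$, once the
tangent spaces of $Y$ are identified by translation. By naturality of
the cup product, the Goldman form pulls back to the same form on
$X^\circ$ as a translation invariant form on $Y$. It is therefore
translation invariant on $\mathcal T$, which is to say log-canonical.
\qed

\medskip
The proof also gives the following.

\begin{cor}
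In the situation of Theorem \ref{thm:main}, every component of $\R$ is
rational. Suppose moreover that $G$ is simply connected and split over a
subfield $F\subset\C$, and that the $P_i$, $L_i$ and $\xi_i$ are defined
over $F$. Then $\M$ and $\R$ are rational over $F$.
\end{cor}

\begin{proof}
On the dense stratum, the Borel subgroup $P_{p_1}$ reduces the structure
group of the principal $G/Z(G)$-bundle over $\M$ to a Borel subgroup.
Such a bundle is generically trivial, so $\R$ is birational to
$\M\times G/Z(G)$.

For the second assertion, choose the models and the $Q_t$ over $F$. All
the maps above are then defined over $F$. Since $\M$ is irreducible,
$\mathcal T$ is a torsor under a split torus, and it is trivial by
Hilbert's Theorem 90.
\end{proof}

\noindent
{\it Remark.}
Question \ref{ques} is not settled here when the $L_i$ share a balanced
Levi subgroup of positive semisimple rank, both in $G$ and in its dual.
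This includes closed surfaces, where every $L_i$ is $G$ and there is
nothing to refine. Surfaces of genus zero and one are not covered
either. The constructions of \S4 and \S5 make sense for them, but the
proof of Theorem \ref{thm:dense} needs two handles.

\end{document}
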